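\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{guidingtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
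\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\gr}{gr}

\title{Positive Geometry of Polytope Realization Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a positive version of Steinitz's theorem: the realization space of every convex $3$-polytope is a positive geometry in a resolution of its slack variety. We give a closed formula for the canonical form. For a simplicial polytope it descends to $\Gr_{4,n}$, where it is the square of the rigidity determinant divided by one Pl\"ucker coordinate for each edge. The bound on the dimension is sharp. For every $d\ge4$ there is a simplicial $d$-polytope whose realization space is not a positive geometry on any birational model, in either the recursive or the Hodge-theoretic sense. The obstruction is a period of an elliptic curve. The same method shows that for $n\ge10$ some region of the configuration space of $n$ points in the plane is not a positive geometry. This answers a question of Cachazo, Early and Zhang.
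\end{abstract}

\maketitle

\section{Introduction}

A positive geometry is a real region in a projective variety whose boundary structure is recorded by the poles and residues of a single differential form, its \emph{canonical form}. Two definitions are in use. The original one of Arkani-Hamed, Bai and Lam is a recursion over boundary components \cite{ABL}. The one of Brown and Dupont requires the vanishing of certain Hodge numbers, whose sum is the \emph{genus} of the variety relative to a divisor containing the boundary \cite{BD}; it underlies the \emph{positive arrangements} of Sturmfels and Telen \cite{ST}. For regions with nonlinear boundary both are hard to verify. For the $m=2$ amplituhedron the recursive property was proved only recently \cite{KPS2}, and the genus of the natural pair can be positive \cite{KPS1}.

The standard nonlinear example is the positive Grassmannian \cite{Postnikov}. In rank three it is the realization space of a convex polygon. More generally, the realizations of a $d$-polytope $K$ with $n$ labeled vertices form a semialgebraic set $\Gr_K^{>0}\subset\Gr_{d+1,n}(\R)$ \cite{GMW}. Kuhrs and Lisitsyn began the study of these sets as positive geometries \cite{KL}. We ask in which dimensions all of them have a canonical form, and what this form is. Two known results suggest looking at dimension three first.

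\begin{guidingtheorem}[Steinitz; see {\cite[Ch.~4]{Ziegler}, \cite[\S13.3]{RG}}]
The realizations of a $3$-polytope, up to affine equivalence, form an open ball.
\end{guidingtheorem}

\begin{guidingtheorem}[{\cite[\S7]{KL}}]\label{thm:guide-KL}
Let $K$ be a stacked $d$-polytope, or a simplicial $3$-polytope with at most seven vertices. Let $Z_K$ be the union of the Pl\"ucker divisors on which two adjacent facets become coplanar. Then $(\Gr_{d+1,n},Z_K)$ is a positive arrangement, and the closure of $\Gr_K^{>0}$ is one of its regions.
\end{guidingtheorem}

\noindent The conclusion of Theorem~\ref{thm:guide-KL} persists when further vertices are stacked. This does not reach the icosahedron, or polytopes that are not simplicial.

\subsection*{Positive cells}

We work birationally. A region $\sigma$ in a variety of dimension $m$ is a \emph{positive cell} if a birational map $t=(t_1,\dots,t_m)$ carries it to the orthant $\R^m_{>0}$. The form
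\[
\omega(\sigma)=\dlog t_1\wedge\dots\wedge\dlog t_m
\]
does not depend on $t$, and it is the form of Brown and Dupont whenever theirs is defined (Proposition~\ref{prop:cells}). We call it the canonical form of $\sigma$. A rational function is \emph{subtraction-free} if it is a quotient of nonzero polynomials with nonnegative coefficients.

Besides the Grassmannian model we use the slack model of Gouveia, Macchia, Thomas and Wiebe \cite{GMTW}. The \emph{slack matrix} of a realization lists the values of the facet inequalities at the vertices. Let $S_K$ be the set of these matrices, with all positive scalings of rows and columns. Let $X_K^{>0}$ be its projectivization and $X_K$ the Zariski closure of $X_K^{>0}$, which we call the \emph{slack variety}.

\subsection*{Polytopes of dimension three}

\begin{maintheorem}[Positive Steinitz theorem]\label{thm:A}
Let $K$ be a $3$-polytope with edge set $E$.
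\begin{enumerate}
\item There is a bijection $S_K\to\R_{>0}^{2|E|-8}$ that is subtraction-free in both directions. The spaces $S_K$, $X_K^{>0}$, $\Gr_K^{>0}$ and the space of realizations up to projective equivalence are positive cells.
\item Every boundary component of $X_K^{>0}$ in $X_K$, of every codimension, is a positive cell. At each stage the canonical form has simple poles exactly along the next boundary components, and its residues are their canonical forms.
\item There is a resolution of singularities of $X_K$, which is an isomorphism over $X_K^{>0}$, in which the closure of $X_K^{>0}$ is a positive geometry in the sense of \cite{ABL}.
\end{enumerate}
\end{maintheorem}

The proof in Section~\ref{sec:steinitz} follows Steinitz's reduction of $K$ to a tetrahedron by series, parallel and $\Delta Y$ moves. That these moves act rationally on realizations is implicit in his argument. We show that a $\Delta Y$ move changes the slack matrix by an exchange relation without minus signs, and this controls the boundary. The resolution in (3) is needed only for the uniqueness axiom of \cite{ABL}. The slack variety cannot be replaced by the Grassmannian in (2), as the octahedron shows (Example~\ref{ex:null}).

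The coordinates in Theorem~\ref{thm:A} depend on a long sequence of moves, but the form has a closed expression. Let $K$ be simplicial. For an edge $e$ let $p_e$ be the Pl\"ucker coordinate of the four vertices of the two triangles at $e$. Let $\Rig(K)$ be the determinant of the rigidity matrix of the graph of $K$, that is, the \emph{pure condition} of White and Whiteley \cite{WW}. It has degree $n-3$ in the Pl\"ucker coordinates, and it vanishes when the bar framework formed by the edges is infinitesimally flexible.

\begin{maintheorem}\label{thm:B}
For every simplicial $3$-polytope $K$,
\[
\omega\bigl(\Gr_K^{>0}\bigr)\ =\ \pm\,\frac{\Rig(K)^2}{\prod_{e\in E}p_e}\,dC ,
\]
where $dC=d^{4\times n}C/\operatorname{vol}\GL_4$ is the standard measure on $\Gr_{4,n}$.
\end{maintheorem}

This is a special case of a formula for all $3$-polytopes (Theorem~\ref{thm:form}), which we prove by showing that it is compatible with the three moves. The strategy is modeled on the moves for electrical networks \cite{CGV} and for plabic graphs and their forms \cite{Postnikov,ABCGPT}. Squared determinants also occur in the nonplanar on-shell forms on $\Gr_{2,n}$ \cite{ABCPT,LPST}. Since the canonical form has no zeros on $\Gr_K^{>0}$, Theorem~\ref{thm:B} contains Dehn's theorem that convex simplicial $3$-polytopes are infinitesimally rigid \cite{Dehn}. Our proofs do not use the genus of $(\Gr_{4,n},Z_K)$, and we do not decide whether it always vanishes.

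\subsection*{Higher dimensions and oriented matroid strata}

\begin{maintheorem}\label{thm:C}
For every $d\ge4$ there is a simplicial $d$-polytope $K$ with at most $d+28$ vertices such that, on every birational model of the Grassmannian, $\Gr_K^{>0}$ is neither a positive geometry in the sense of \cite{ABL} nor a relative cycle of a pair of genus zero. The same holds for one of its connected components.
\end{maintheorem}

So the realization spaces of all $d$-polytopes are birational to positive geometries if and only if $d\le3$. Realization spaces are known to have arbitrary homotopy types for $4$-polytopes \cite{RG} and for simplicial polytopes of unbounded dimension \cite{AP}. Complicated topology alone does not exclude a canonical form, and neither does positive genus \cite{KPS1}. We use a different obstruction: a holomorphic top form must integrate to zero over every iterated boundary of a positive geometry. In Section~\ref{sec:four} we find an iterated boundary that consists of arcs on an elliptic curve and has nonzero period. The idea of encoding equations in the slopes of a polygon inside a $4$-polytope is due to Richter-Gebert \cite{RG}; see \cite{HM} for the complexity of slope conditions. Our argument gives the existence of $K$ but does not single it out.

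The obstruction also applies to the configuration space $\cX_{3,n}$ of $n$ points in linearly general position in $\PP^2$. Cachazo, Early and Zhang ask whether the regions of $\cX_{3,n}(\R)$ are positive geometries, which would define the integrands of generalized biadjoint amplitudes as canonical forms \cite[\S5.2]{CEZ}. For $n\le9$ they are regions of a positive arrangement \cite{KL}. For $n\ge10$, Kuhrs and Lisitsyn show that the genus is positive, and they point out that this leaves the question open for the individual regions \cite[\S5.1]{KL}.

\begin{maintheorem}\label{thm:D}
For every $n\ge10$ there is a region of $\cX_{3,n}(\R)$ that, on every birational model, is neither a positive geometry in the sense of \cite{ABL} nor a relative cycle of a pair of genus zero.
\end{maintheorem}

\subsection*{Organization}

Section~\ref{sec:background} sets up realization spaces, chains and positive cells. Section~\ref{sec:steinitz} proves Theorem~\ref{thm:A}, and Section~\ref{sec:form} proves Theorem~\ref{thm:B}. Section~\ref{sec:four} develops the obstruction and proves Theorem~\ref{thm:C}, and Section~\ref{sec:ten} proves Theorem~\ref{thm:D}.

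\section{Background}\label{sec:background}

This section fixes the models of a realization space and a language for regions that does not depend on the ambient variety. We then collect the properties of positive cells that we need.

\subsection{Realization spaces}

Let $K$ be a combinatorial $d$-polytope. A \emph{framed realization} of $K$ consists of a vector $x_v\in\R^{d+1}$ for each vertex $v$ and a linear form $y_f$ for each facet $f$, such that
\begin{equation}\label{eq:framed}
y_f(x_v)=0\ \text{ if } v\in f,\qquad y_f(x_v)>0\ \text{ if } v\notin f.
\end{equation}
The positive numbers $y_f(x_v)$ are the \emph{slack entries}. By \cite[\S\S2--3]{GMTW}, a nonnegative matrix with this support has rank at least $d+1$, and those of rank $d+1$ are exactly the rescaled slack matrices of realizations of $K$. So the $x_v$ span the extreme rays of a cone over a realization of $K$, and the $y_f$ span the extreme rays of the dual cone.

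Let $I_K$ be the set of framed realizations. Then $S_K=I_K/\GL_{d+1}(\R)$. The quotient of $S_K$ by positive scalings of the $y_f$ is $\Gr_K^{>0}$, the set of row spans of the matrices $(x_v)_v$. The quotient by positive scalings of all $x_v$ and $y_f$ is the space of realizations up to projective equivalence \cite{GMTW,GMW}. Each of these sets is regarded inside its Zariski closure. If $K$ is simplicial, then $\Gr_K^{>0}$ is open in the affine chart $\{p_J\ne0\}$, where $J$ is a facet together with one more vertex, and we orient it by this chart.

\subsection{Chains and boundaries}

Varieties are defined over $\R$. Homology refers to their complex points and has rational coefficients. Let $X$ be irreducible of dimension $m$. A \emph{chain} on $X$ is an integer combination of oriented open semialgebraic subsets of $X_{\mathrm{reg}}(\R)$, where subsets of smaller dimension are ignored. Birational maps transport chains. For a sufficiently small smooth Zariski open $U\subseteq X$, a chain $\sigma$ is a combination of oriented components of $U(\R)$. So it has a class
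\[
[\sigma]\in H^{\lf}_m(U)\cong H^m(U)(m)
\]
in locally finite homology, compatibly with shrinking $U$. We call $\sigma$ \emph{null} if this class vanishes for some $U$.

Let $D$ be a prime divisor on a normal birational model of $X$. The part of the oriented boundary of $\sigma$ that lies in $D$ is a chain $\partial_D\sigma$ on $D$. For a small smooth Zariski open set $V$ meeting $D$, its class is the image of $[\sigma]$ under
\begin{equation}\label{eq:boundary}
H_m^{\lf}(V\setminus D)\longrightarrow H^{\lf}_{m-1}(V\cap D).
\end{equation}
This is a morphism of mixed Hodge structures, and it is Poincar\'e dual to the residue \cite[\S1]{BD}. Repeating the operation gives the \emph{iterated boundaries} of $\sigma$. The \emph{boundary components} of $\sigma$ in a projective variety $X$ are the nonzero iterated boundaries for which the models are the normalization of $X$, then the normalization of $D$, and so on.

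We often compute iterated boundaries by the following rule, which is clear in local coordinates.

\begin{lemma}\label{lem:transversal}
Let $\sigma=\{h_1>0,\dots,h_r>0\}\subseteq\R^m$ be oriented by the standard volume form $\nu$. Let $W$ be an irreducible component of $\{h_1=\dots=h_c=0\}$ on which $dh_1,\dots,dh_c$ are generically independent, and on which no other $h_j$ vanishes identically. Then $W(\R)\cap\{h_{c+1}>0,\dots,h_r>0\}$, oriented by $\pm\Res_W\bigl(\nu/(h_1\cdots h_c)\bigr)$, is an iterated boundary of $\sigma$. \qed
\end{lemma}

In this language the definition of \cite{ABL} reads as follows. Let $X$ be normal and projective, and let $\sigma$ be a nonempty oriented region. If $X$ is a point, then $\sigma$ is a \emph{positive geometry} with form $\pm1$. Otherwise it is one if its boundary components of codimension one are positive geometries, and if there is a unique nonzero rational top form on $X$ that has simple poles along them, has their forms as residues, and has no other poles. Uniqueness means that $X_{\mathrm{reg}}$ has no nonzero regular top form.

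If $X$ is projective and $X\setminus Y$ is smooth, the pair $(X,Y)$ has \emph{genus zero} if $h^{-p,0}(H_m(X,Y))=0$ for all $p>0$. In that case Brown and Dupont attach to a relative cycle $\sigma$ the unique logarithmic form $\operatorname{can}(\sigma)$ on $X\setminus Y$ whose Poincar\'e dual agrees with $[\sigma]$ in $\gr_0^W$ \cite[\S2]{BD}.

\subsection{Positive cells}

A chain $\sigma$ on $X$ is a \emph{positive cell} if a birational map $t\colon X\dashrightarrow\Gm^m$ carries it to $\R_{>0}^m$ with its standard orientation. In dimension zero we allow a point with either sign. We abbreviate $\dlog t=\dlog t_1\wedge\dots\wedge\dlog t_m$.

\begin{proposition}\label{prop:cells}
Let $\sigma$ be a positive cell.
\begin{enumerate}
\item The form $\omega(\sigma)=\dlog t$ does not depend on the choice of $t$.
\item Let $D$ be a prime divisor on a normal model. Either $\partial_D\sigma$ is a positive cell and $\omega(\sigma)$ has a simple pole along $D$ with residue $\omega(\partial_D\sigma)$, or $\partial_D\sigma$ is null and $\omega(\sigma)$ has no pole along $D$.
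\item Let $X$ be projective, let $X\setminus Y$ be smooth, and let $\sigma$ be a relative cycle of $(X,Y)$. Then $\omega(\sigma)$ is logarithmic on $X\setminus Y$. If $(X,Y)$ has genus zero, then $\omega(\sigma)=\operatorname{can}(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The orthant meets the compact torus in $\Gm^m$ once. So, with the usual normalization by $(2\pi i)^m$, it is Poincar\'e dual to $\dlog t$. Hence $\omega(\sigma)$ is dual to $[\sigma]$ on every sufficiently small $U$. Logarithmic top forms inject into $H^m(U;\C)$, so this determines $\omega(\sigma)$.

(2) The number $1+\operatorname{ord}_D(\dlog t)$ is the log discrepancy of $D$ with respect to a smooth toric compactification and its boundary. It is nonnegative, and it vanishes exactly when $\operatorname{ord}_D$ is a monomial valuation \cite[Prop.~5.1]{JM}. If it vanishes, then $D$ is a toric divisor on some smooth toric model. After a monomial change of coordinates it is $\{t_m=0\}$, and the first alternative holds. Otherwise there is no pole, and $[\partial_D\sigma]=0$ by \eqref{eq:boundary}.

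(3) On a normal crossing compactification of $X\setminus Y$, part (2) shows that all poles are simple and lie at infinity. So the form is logarithmic. Suppose that the genus is zero, and let $H$ be the image of $H_m(X,Y)$ in $H_m^{\lf}(U)$ for a small $U$. The dual of $\operatorname{can}(\sigma)-\omega(\sigma)$ lies in $F^0\cap W_{-1}H_\C$. This space has dimension $\sum_{p>0}h^{0,-p}(H)=0$.
\end{proof}

Nonzero null boundaries do not occur when the embedding is subtraction-free. The proof uses the toric variety of a Newton polytope, as is done for positive Grassmannians and configuration spaces in \cite{PSW,ALS}.

\begin{proposition}\label{prop:sf}
Let $\sigma$ be a positive cell on $X\subseteq\PP^N$, and suppose that the ratios of the homogeneous coordinates are subtraction-free in $t$.
\begin{enumerate}
\item Every boundary component of $\sigma$ in $X$ is a positive cell.
\item There is a resolution $Y'\to X$ on which $\sigma$ is a positive geometry with form $\omega(\sigma)$. It can be chosen so that $t$ identifies a Zariski open subset of $Y'$ with a neighborhood of $\R^m_{>0}$ in $\Gm^m$.
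\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $m$ under a more flexible hypothesis: $X$ is normal and has a finite morphism to $\PP^N$ given by Laurent polynomials $P_0,\dots,P_N$ in $t$ with nonnegative coefficients. Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of the Newton polytope of $\sum_iP_i$, and let $Y_{\ge0}$ be the closure of the orthant. The $P_i$ are sections of a line bundle on $Y$. Their restrictions to a torus orbit consist of their terms on one face of the Newton polytope. These terms have positive coefficients, so the base locus $B$ does not meet $Y_{\ge0}$.

Since $Y$ is normal and $X\to\PP^N$ is finite, we get a birational morphism $\varphi\colon Y\setminus B\to X$, and the closure of $\sigma$ is the compact set $\varphi(Y_{\ge0})$. Let $D\subset X$ be a prime divisor with $\partial_D\sigma\ne0$. Then $\varphi(Y_{\ge0})\cap D$ is Zariski dense in $D$. So a prime divisor $D'$ of $Y$ dominates $D$, and $\operatorname{ord}_{D'}=\operatorname{ord}_D$. The boundary of the orthant in $Y$ lies on toric divisors, so $D'$ is toric and $\partial_D\sigma$ is a positive cell. The restrictions of the $P_i$ to $D'$ show that the normalization of $D$ satisfies the hypothesis again.

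(2) Principalize the base ideal by blowing up smooth centers over $B$ that have normal crossings with the total transform of the toric boundary \cite[Ch.~3]{Kollar}. The result $Y'$ maps to $X$, and it agrees with $Y$ near $Y_{\ge0}$. So the boundary components of $\sigma$ in $Y'$ are the faces of $Y_{\ge0}$, and they lie on the strict transforms of the orbit closures. These varieties are smooth and rational, which gives uniqueness. Proposition~\ref{prop:cells}(2) gives the required poles and residues on each of them.
\end{proof}

\section{A positive Steinitz theorem}\label{sec:steinitz}

In this section $d=3$. We recall Steinitz's reduction, determine the effect of each move on slack matrices, and deduce Theorem~\ref{thm:A}.

\subsection{The moves}

Let $K$ be a $3$-polytope other than the tetrahedron, and let $v$ be a vertex of degree three with neighbors $a_1,a_2,a_3$. Let $f_i$ be the facet at $v$ that does not contain $a_i$. The \emph{$Y\Delta$ move} deletes $v$ and adds three edges that bound a new face $g=a_1a_2a_3$. In the resulting plane graph $M$, the face $f_i$ is a digon if it was a triangle. Replacing each digon by a single edge, a \emph{parallel reduction}, gives the graph of a $3$-polytope $K'$.

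Dually, the \emph{$\Delta Y$ move} replaces a triangular facet of $K$ by a vertex of degree three. Suppressing the vertices of degree two in the resulting plane graph $M$, by \emph{series reductions}, again gives a $3$-polytope $K'$. We use the combinatorial part of Steinitz's theorem in the following form.

\begin{theorem}[Steinitz; {\cite[\S\S4.1--4.3]{Ziegler}}]\label{thm:reduction}
Every $3$-polytope can be transformed into the tetrahedron by finitely many steps $K\to M\to K'$ of these two kinds.
\end{theorem}

The graphs between $M$ and $K'$ arise from $K'$ by doubling some edges or by subdividing some edges. For such a graph we define $I_M$ by \eqref{eq:framed}, with one vector for each vertex and one linear form for each face, and we put $S_M=I_M/\GL_4(\R)$.

\begin{lemma}[Series and parallel moves]\label{lem:series}
Let $M$ be $K'$ with some edges subdivided, and let $M^+$ be obtained by subdividing another edge $zu$ of $K'$ with a vertex $a$. Then
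\[
I_M\times\R_{>0}^2\longrightarrow I_{M^+},\qquad x_a=\alpha x_z+\beta x_u,
\]
is a bijection. The new slack entries are subtraction-free in $\alpha$, $\beta$ and the old ones, and $\alpha,\beta$ are ratios of slack entries of $M^+$. The dual statement holds for a digon $h$ inserted between faces $f$ and $f'$, with $y_h=\alpha y_f+\beta y_{f'}$.
\end{lemma}

\begin{proof}
The common kernel of the two faces at $zu$ is spanned by $x_z$ and $x_u$. So $x_a=\alpha x_z+\beta x_u$ for some real $\alpha,\beta$. A facet $h$ that contains $u$ but not $z$ gives $\alpha=y_h(x_a)/y_h(x_z)>0$, and likewise for $\beta$. Conversely, if $\alpha,\beta>0$, then $y_h(x_a)=\alpha y_h(x_z)+\beta y_h(x_u)$ is positive unless $h$ contains the edge. For the dual statement exchange vectors and linear forms.
\end{proof}

\begin{lemma}[$\Delta Y$ move]\label{lem:deltaY}
Let $M_Y$ and $M_\Delta$ be the two graphs in a move $K\to M$, where $M_Y$ contains the vertex $v$ and $M_\Delta$ contains the face $g$. There is a bijection $I_{M_Y}\to I_{M_\Delta}$ that keeps all other vectors and linear forms, and that is determined by $y_g(x_v)=-1$. The slack entries of each graph are subtraction-free in those of the other.
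\end{lemma}

\begin{proof}
By duality we may assume that $M_Y=K$. Put $c_i=y_{f_i}(x_{a_i})>0$, and note that $y_{f_i}(x_{a_j})=0$ for $j\ne i$. Given $x_v$, there is a unique $y_g$ that vanishes on the $x_{a_i}$ and has $y_g(x_v)=-1$. Given $y_g$, there is a unique $x_v$ in the kernels of the $y_{f_i}$ with $y_g(x_v)=-1$. In both cases $(x_{a_1},x_{a_2},x_{a_3},x_v)$ and $(y_{f_1}/c_1,y_{f_2}/c_2,y_{f_3}/c_3,-y_g)$ are dual bases. Hence, for every vertex $w$ and every face $h$,
\begin{equation}\label{eq:exchange}
y_h(x_w)+y_h(x_v)\,y_g(x_w)=\sum_{i=1}^3\frac{y_h(x_{a_i})\,y_{f_i}(x_w)}{c_i}.
\end{equation}

Start with a point of $I_K$ and a vertex $w\notin\{v,a_1,a_2,a_3\}$. Then
\[
x_w=\sum_i\frac{y_{f_i}(x_w)}{c_i}\,x_{a_i}-y_g(x_w)\,x_v .
\]
Since $x_w$ spans an extreme ray, $y_g(x_w)>0$. So we obtain a point of $I_{M_\Delta}$. Choose a facet $h$ of $K$ that contains $w$ but not $v$. The first term of \eqref{eq:exchange} vanishes, and dividing by $y_h(x_v)$ gives a subtraction-free expression for $y_g(x_w)$.

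Conversely, start with a point of $I_{M_\Delta}$ and a face $h\notin\{g,f_1,f_2,f_3\}$. Then $h$ is a facet of $K'$, and
\[
y_h=\sum_i\frac{y_h(x_{a_i})}{c_i}\,y_{f_i}-y_h(x_v)\,y_g .
\]
The form $y_h$ spans an extreme ray of the dual cone of $K'$. The forms $y_{f_i}$ and $y_g$ lie in this cone and are not proportional to $y_h$. So $y_h(x_v)>0$, and we obtain a point of $I_K$. Applying \eqref{eq:exchange} to a vertex $w\in h\setminus g$ gives a subtraction-free expression for $y_h(x_v)$.
\end{proof}

\subsection{The parametrization}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) The slack matrix of a tetrahedron is diagonal, so $S_K=\R_{>0}^4$ in this case. Now run a reduction from Theorem~\ref{thm:reduction} backwards. All bijections above are $\GL_4$-equivariant. A series or parallel move adds one edge and two coordinates, and a $\Delta Y$ move changes neither number. We obtain a bijection
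\begin{equation}\label{eq:chart}
t\colon S_K\longrightarrow\R_{>0}^{2|E|-8}
\end{equation}
that is subtraction-free in both directions. In particular it extends to a birational map of the Zariski closures, which is an isomorphism near every point of $S_K$.

By construction each $t_i$ is homogeneous in each $x_v$ and each $y_f$. So a subtorus $H$ of the torus of scalings acts on the $t_i$ by characters. Choose a basis of the lattice of $H$-invariant monomials in $t$, and extend it to a basis of all monomials. The invariant basis elements generate the field of $H$-invariant functions, and they identify $S_K/H_{>0}$ with an orthant. Setting the other basis elements to $1$ gives a subtraction-free section. This applies to the three quotients in (1). For $\Gr_K^{>0}$ we also use that each $y_f$ is determined rationally, up to scale, by three vertices of $f$.

(2) and (3). By the last paragraph, the homogeneous coordinates of $X_K$ have subtraction-free ratios. So Propositions~\ref{prop:sf} and~\ref{prop:cells}(2) apply. The resolution is proper and birational, and the coordinates give it a section near each point of $X_K^{>0}$. Hence it is an isomorphism there.
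\end{proof}

\begin{example}\label{ex:null}
Let $K$ be the octahedron with opposite pairs $14$, $25$, $36$. In $\Gr_{4,6}$ consider the locus $x_4=-cx_1$ with $c>0$, which has codimension three. Of the twelve Pl\"ucker coordinates $p_e$, the four that contain both $1$ and $4$ vanish on it. They cut out a cone over a quadrilateral in the normal space $\R^4/\R x_1$. The other eight inequalities reduce to sign conditions on the four coordinates $p_{1ijk}$ with $i,j,k\in\{2,3,5,6\}$, and $p_{2356}$ remains free. Passing to a facet, a ray and the apex of the cone, we reach a boundary component $\R_{>0}^4\times\R$. It is null because $H_1^{\lf}(\C)=0$. A null chain has no zero-dimensional boundary component, so it is not a positive geometry. Thus the recursive definition fails in the Grassmannian itself, although the genus is zero by Theorem~\ref{thm:guide-KL}.
\end{example}

\section{The canonical form}\label{sec:form}

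We now compute $\dlog t$ for the coordinates \eqref{eq:chart}. We write down a top form on $I_K$ in terms of the rigidity determinant and follow it through the three moves. All determinants depend on orderings, and all identities in this section hold up to a constant sign.

\subsection{The rigidity determinant}

Let $W$ be a vector space of dimension $k$ with a determinant. Let $x=(x_v)$ be $n$ nonzero vectors that span at least a hyperplane. The map
\[
\bigoplus_v W/\R x_v\longrightarrow{\textstyle\bigwedge^2}W,\qquad (w_v)\longmapsto\sum_vx_v\wedge w_v,
\]
is surjective. Its kernel $L(x)$ has dimension $(k-1)n-\binom k2$. The volume forms $\det(x_v,\,\cdot\,)$ on $W/\R x_v$ and the induced volume form on $\bigwedge^2W$ give a volume form on $L(x)$. For a pair $uv$ let $r_{uv}\in L(x)$ have the entry $x_u$ in position $v$, the entry $x_v$ in position $u$, and zeros elsewhere.

\begin{definition}
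Let $G$ be a graph on the vertices $v$ with $\dim L(x)$ edges. Its \emph{rigidity determinant} $\Rig(G)$ is the volume in $L(x)$ of the vectors $r_e$, where $e$ runs through the edges of $G$.
\end{definition}

If $x_v=(q_v,1)$, then the $r_e$ are the rows of the usual rigidity matrix. The complete graph on $k-1$ independent vectors has $\Rig=1$, as one sees by moving them to standard basis vectors. If $G^+$ arises from $G$ by adding a vertex $v$ with neighbors $a_1,\dots,a_{k-1}$, then
\begin{equation}\label{eq:add}
\Rig(G^+)=\det(x_v,x_{a_1},\dots,x_{a_{k-1}})\,\Rig(G),
\end{equation}
since the quotient of the new space $L$ by the old one is $W/\R x_v$.

The same argument gives an explicit matrix. Let $k=4$, and let $T$ be a triangulated sphere with a triangle $abc$. Then $\Rig(T)$ is the determinant of the linear system
\[
\xi_v(x_v)=0\quad(v\notin abc),\qquad \xi_u(x_v)+\xi_v(x_u)=0\quad(uv\text{ an edge not in }abc),
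\]
in unknown linear forms $\xi_v$, where $\xi_a=\xi_b=\xi_c=0$. It is an $\mathrm{SL}_4$-invariant polynomial of degree $4(n-3)$, hence of degree $n-3$ in the Pl\"ucker coordinates.

Now let $M$ be a $3$-polytope or one of the intermediate graphs of Section~\ref{sec:steinitz}, and fix a point of $I_M$. For three vertices $a,b,c$ of a face $f$ define $[abc]$ by
\[
\det(x_a,x_b,x_c,\,\cdot\,)=[abc]\,y_f .
\]
Collapse the digons of $M$, and triangulate the other faces by diagonals so that no triangle is degenerate. For the resulting triangulated sphere $T$ put
\[
\tau_M=\Rig(T)\Big/\prod_{\text{triangles }abc\text{ of }T}[abc].
\]

\begin{lemma}\label{lem:tau}
The function $\tau_M$ does not depend on the triangulation.
\end{lemma}

\begin{proof}
Let $f$ be a face that is not a digon. The bracket is a determinant on the three-dimensional space $\ker y_f$. The vertices of $f$, viewed in this space, define a subspace $L_f\subseteq L(x)$ of dimension $2|f|-3$. It contains the vectors $r_e$ of the $2|f|-3$ edges of any triangulation of $f$. A triangulated polygon is built from an edge by adding vertices of degree two. So by \eqref{eq:add} with $k=3$, the volume of these vectors in $L_f$ is the product of the brackets of the triangles. Their wedge product is a factor of $\bigwedge_{e\in T}r_e$. Hence retriangulating $f$ multiplies the numerator and the denominator of $\tau_M$ by the same number.
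\end{proof}

\subsection{A formula for every $3$-polytope}

For an edge $e=uv$ of $M$ between the faces $f$ and $f'$, define $\kappa_e\ne0$ by
\[
y_f\wedge y_{f'}=\kappa_e\,\det(x_u,x_v,\,\cdot\,,\,\cdot\,).
\]
If $uvb\subseteq f$ and $uvc\subseteq f'$ are nondegenerate triangles and $p=\det(x_u,x_v,x_b,x_c)$, evaluation at $(x_b,x_c)$ gives
\begin{equation}\label{eq:kappa}
\kappa_e=\frac{y_f(x_c)\,y_{f'}(x_b)}{p}=\frac{p}{[uvb]\,[uvc]} .
\end{equation}
We will see that the incidence equations have independent differentials on $I_M$. So we can define top forms on $I_M$ by
\[
\mu_M=\Res\frac{\bigwedge_vd^4x_v\wedge\bigwedge_fd^4y_f}{\prod_{v\in f}y_f(x_v)},
\qquad
\Omega_M=\frac{\tau_M^2}{\prod_e\kappa_e}\,\mu_M .
\]
Let $\vartheta=d^{16}A/\det(A)^4$ be the Haar form on $\GL_4$. It is bi-invariant, so its wedge product with a top form on $S_M$ is a well-defined top form on the principal bundle $I_M$.

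\begin{theorem}\label{thm:form}
For every $3$-polytope $K$ we have $\Omega_K=\pm\,\vartheta\wedge\omega(S_K)$.
\end{theorem}

\begin{proof}
We show that $\Omega_M=\vartheta\wedge\dlog t$ at each step in the construction of \eqref{eq:chart}. A step adds a vector or linear form subject to independent linear equations, possibly after deleting one together with its equations. So the independence of the differentials is inherited from the tetrahedron, where it is clear.

\emph{The tetrahedron.} Let the face $i$ be opposite to the vertex $i$. Put $\rho=\det(x_1,\dots,x_4)$, $s_i=y_i(x_i)$ and $s=s_1s_2s_3s_4$. The face $i$ has the bracket $\rho/s_i$, and $\Rig=\rho$. The edge between the faces $i$ and $j$ has $\kappa=s_is_j/\rho$. Hence
\[
\tau=\frac{s}{\rho^3},\qquad \prod_e\kappa_e=\frac{s^3}{\rho^6},\qquad \mu=\frac{d^{16}x}{\rho^4}\wedge ds_1\wedge\dots\wedge ds_4,
\]
and $\Omega=\vartheta\wedge\dlog s_1\wedge\dots\wedge\dlog s_4$.

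\emph{The parallel move.} Insert a digon with $y_h=\alpha y_f+\beta y_{f'}$ at an edge with factor $\kappa$. The function $\tau$ does not change. The two new edges have the factors $\alpha\kappa$ and $\beta\kappa$, so $\prod\kappa_e$ is multiplied by $\alpha\beta\kappa$. The residue of $d^4y_h$ along its two incidence equations is $\kappa\,d\alpha\wedge d\beta$. So $\Omega$ is multiplied by $\dlog\alpha\wedge\dlog\beta$.

\emph{The series move.} Insert $x_a=\alpha x_z+\beta x_u$ on an edge $zu$ with factor $\kappa$. Let $zub\subseteq f$ and $zuc\subseteq f'$ be the adjacent triangles of $T$, put $p=\det(x_z,x_u,x_b,x_c)$, and split both triangles at $a$. We have
\[
\alpha\,r_{az}+\beta\,r_{au}=\alpha\beta\,r_{zu},
\]
so $r_{az}\wedge r_{au}=\alpha\,r_{az}\wedge r_{zu}$. By \eqref{eq:add}, the rigidity determinant is multiplied by $\alpha\det(x_a,x_z,x_b,x_c)=\alpha\beta p$. The product of the brackets is multiplied by $(\alpha\beta)^2[zub][zuc]$. So by \eqref{eq:kappa}, $\tau$ is multiplied by $\kappa/(\alpha\beta)$. The two new edges have the factors $\kappa/\alpha$ and $\kappa/\beta$, so $\prod\kappa_e$ is also multiplied by $\kappa/(\alpha\beta)$. The residue of $d^4x_a$ along its two incidence equations is
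\[
\frac{p}{y_f(x_c)\,y_{f'}(x_b)}\,d\alpha\wedge d\beta=\frac{d\alpha\wedge d\beta}{\kappa}.
\]
Again $\Omega$ is multiplied by $\dlog\alpha\wedge\dlog\beta$.

\emph{The $\Delta Y$ move.} In the notation of Lemma~\ref{lem:deltaY}, put $\rho=\det(x_{a_1},x_{a_2},x_{a_3},x_v)$ and $c=c_1c_2c_3$, and let $\{i,j,l\}=\{1,2,3\}$. By Lemma~\ref{lem:tau} we may triangulate $M_Y$ by stacking $v$ on the triangle $g$ of a triangulation of $M_\Delta$. This multiplies $\Rig$ by $\rho$, and it replaces the bracket $[a_1a_2a_3]=\rho$ by the three brackets $[va_ja_l]=\rho/c_i$. The edge $va_i$ has $\kappa=c_jc_l/\rho$, and the edge $a_ja_l$ of $g$ has $\kappa=c_i/\rho$.

Let $\mu_0$ be the residue form in the variables and equations that the two graphs share. The linear forms $\det(x_{a_1},x_{a_2},x_{a_3},\,\cdot\,),y_{f_1},y_{f_2},y_{f_3}$ have determinant $c$, so $\mu_{M_Y}=\mu_0\wedge d\rho/c$. Since $y_g=-\rho^{-1}\det(x_{a_1},x_{a_2},x_{a_3},\,\cdot\,)$, we have $\mu_{M_\Delta}=\mu_0\wedge d\rho/\rho^2$. Altogether,
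\[
\frac{\tau_{M_Y}}{\tau_{M_\Delta}}=\frac c\rho,\qquad
\frac{\prod_{e\in M_Y}\kappa_e}{\prod_{e\in M_\Delta}\kappa_e}=c,\qquad
\frac{\mu_{M_Y}}{\mu_{M_\Delta}}=\frac{\rho^2}{c}.
\]
Hence $\Omega_{M_Y}=\Omega_{M_\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $K$ is simplicial, each facet $f=abc$ has a single bracket $[f]$, and $y_f=[f]^{-1}\det(x_a,x_b,x_c,\,\cdot\,)$. So
\[
\tau_K=\frac{\Rig(K)}{\prod_f[f]},\qquad
\prod_e\kappa_e=\frac{\prod_ep_e}{\prod_f[f]^3},\qquad
\mu_K=d^{4n}x\wedge\bigwedge_f\frac{\dlog[f]}{[f]} .
\]
The powers of the brackets cancel. Choose a slack entry $s_f$ for each facet. Then $s_f[f]$ depends only on $x$, and therefore
\[
\Omega_K=\frac{\Rig(K)^2}{\prod_ep_e}\,d^{4n}x\wedge\bigwedge_f\dlog s_f .
\]
The coefficient has degree $2(n-3)-(3n-6)=-n$ in the Pl\"ucker coordinates. Writing $x=AC$ with $C$ in a standard chart gives $d^{4n}x=\det(A)^n\,\vartheta\wedge dC$, so we may replace $d^{4n}x$ by $\vartheta\wedge dC$. On the other hand, the $s_f$ identify $S_K$ with $\Gr_K^{>0}$ times an orthant, so $\omega(S_K)=\omega(\Gr_K^{>0})\wedge\bigwedge_f\dlog s_f$ by Proposition~\ref{prop:cells}(1). Now apply Theorem~\ref{thm:form}.
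\end{proof}

\begin{example}
If $K$ is stacked, then by \eqref{eq:add} its rigidity determinant is the product of the Pl\"ucker coordinates of its tetrahedra. For the tetrahedra $1234$, $1235$, $1346$ we obtain
\[
\frac{(p_{1234}\,p_{1235}\,p_{1346})^2\;dC}{p_{1234}\,p_{1235}^3\,p_{1346}^3\,p_{1245}\,p_{2345}\,p_{1246}\,p_{2346}\,p_{1356}},
\]
which is the form found recursively in \cite[\S7]{KL}. The form of the octahedron is computed there as a sum over eight regions, and its numerator is the square of a cubic. By Theorem~\ref{thm:B} and Proposition~\ref{prop:cells}(3), this cubic is the rigidity determinant. For the icosahedron we obtain a $32$-form on $\Gr_{4,12}$, whose coefficient is the square of a polynomial of degree nine divided by thirty Pl\"ucker coordinates.
\end{example}

\section{Failure from dimension four on}\label{sec:four}

We first isolate a birationally invariant property that both definitions of a positive geometry imply. If the realization spaces of all simplicial $d$-polytopes had this property, then so would a certain space of points and half-spaces. For $d\ge4$ the boundary of that space sees the slopes of the chords of a convex polygon, and seven conditions on slopes produce an elliptic curve.

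\subsection{Tame chains}

We say that a mixed Hodge structure has \emph{genus zero} if $h^{-p,0}=0$ for all $p>0$. This condition is stable under subobjects, quotients and extensions.

\begin{definition}
A chain $\sigma$ of dimension $m$ is \emph{tame} if, for some sufficiently small $U$, the class $[\sigma]$ lies in a mixed Hodge substructure of $H_m^{\lf}(U)$ of genus zero.
\end{definition}

The condition passes to smaller $U$, so it is birationally invariant.

\begin{proposition}\label{prop:tame}
\begin{enumerate}
\item Sums and iterated boundaries of tame chains are tame. A chain $\sigma$ is tame if and only if $\sigma\times\R_{>0}$ is.
\item Relative cycles of pairs of genus zero are tame, and so are positive geometries in the sense of \cite{ABL}.
\item Let $\sigma$ be a tame chain on a smooth projective variety $X$ of dimension $m\ge1$. Then $\int_\sigma\eta=0$ for every holomorphic $m$-form $\eta$ on $X$.
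\end{enumerate}
\end{proposition}

\begin{proof}
(1) For sums take the sum of the substructures, and for boundaries take the image under \eqref{eq:boundary}. The last claim follows from the K\"unneth formula with $H_1^{\lf}(\Gm)=\Q(0)$, and from the fact that $\sigma$ is a boundary of $\sigma\times\R_{>0}$.

(2) The first statement holds by definition. For the second we use induction on $m$, the case $m=0$ being trivial. Let $\sigma$ be a positive geometry on $X$, and let $Y$ be the union of its boundary divisors $D$. By induction there is a closed $Z\subset Y$ of dimension at most $m-2$ such that $Y\setminus Z$ is a disjoint union of open sets $U_D\subseteq D$, and $[\partial_D\sigma]$ lies in a substructure $H_D\subseteq H^{\lf}_{m-1}(U_D)$ of genus zero. Consider
\[
H_m(X,Y)\longrightarrow H_{m-1}(Y)\longrightarrow H_{m-1}(Y,Z)=\bigoplus_DH_{m-1}^{\lf}(U_D).
\]
The kernel of the composition is an extension of a subquotient of $H_{m-1}(Z)$ by a quotient of $H_m(X)$. Since $\dim Z<m-1$, all Hodge types $(-p,-q)$ of $H_{m-1}(Z)$ have $p,q\ge1$ \cite[\S1.2]{BD}. So this group has genus zero.

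The uniqueness axiom says that the dualizing sheaf of the normal variety $X$ has no sections, so $H^m(X,\mathcal O_X)=0$ by Serre duality. The surjection $H^m(X;\C)\to\gr_F^0H^m(X;\C)$ factors through $H^m(X,\mathcal O_X)$ \cite{DuBois}. By Hodge symmetry $H_m(X)$ has genus zero as well. So the preimage of $\bigoplus_DH_D$ in $H_m(X,Y)$ has genus zero. It contains $[\sigma]$, and we restrict it to a small $U$.

(3) After a blow-up we may assume that $Y=X\setminus U$ is a normal crossing divisor. Integration of $\eta$ over relative cycles is a class in $F^mH^m(X,Y)$. Let $H\subseteq H_m(X,Y)$ be a substructure of genus zero that contains $[\sigma]$. Its dual $H^\vee$ is a quotient of $H^m(X,Y)$, so its Hodge types satisfy $p,q\ge0$ and $p+q\le m$. Hence $\dim F^mH^\vee=h^{-m,0}(H)=0$, and $\eta$ vanishes on $H$.
\end{proof}

\subsection{Points and half-spaces}

Let $\cM_d(N,r)$ be the set of tuples $(q_1,\dots,q_N;h_1,\dots,h_r)$, up to simultaneous translation, where $q_i\in\R^d$, each $h_j$ is an affine function on $\R^d$ whose $d$ linear coefficients are positive, and
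\[
h_j(q_i)>0\qquad\text{for all } i,j.
\]
Putting one $q_i$ at the origin makes it an open subset of an affine space, and this orients it. Another choice of $i$ is a change of coordinates with constant Jacobian $\pm1$.

\begin{lemma}\label{lem:halfspaces}
If $\Gr_K^{>0}$ is tame for every simplicial $d$-polytope $K$ with at most $N+d$ vertices, then $\cM_d(N,r)$ is tame.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be the first $d$ unit vectors of $\R^{d+1}$, and put $x_i=\lambda_i(q_i,1)$ with $\lambda\in\R_{>0}^N/\R_{>0}$. Then $\cM_d(N,r)\times\R_{>0}^{N-1}$ is defined by the condition that the linear forms $h_j$ are positive on all $u_k$ and $x_i$. Outside a hypersurface these vectors generate the cone over a simplicial $d$-polytope, and $u_1,\dots,u_d$ span a facet.

Fix the set of extreme generators and the labeled combinatorial type $K$, and normalize one extreme $x_i$ to the last unit vector. Then the extreme generators range over $\Gr_K^{>0}$ in a standard chart. The other $x_i$ range over the interior of the cone, and the $h_j$ over the interior of the dual cone. Subdivide both cones barycentrically. In the cone a face is represented by the sum of its generators. In the dual cone it is represented by the sum of the inward forms $\pm\det(f,\,\cdot\,)$ of the facets $f$ that contain it. These vectors are polynomial in the chart.

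The determinant of each simplicial cone of these subdivisions has constant sign on $\Gr_K^{>0}$. Indeed, adjacent flags give opposite signs, and the flag beginning with $u_1,u_1+u_2,\dots,u_1+\dots+u_d$ has positive determinant. The generators for a flag and for its dual flag pair to a triangular matrix with positive diagonal.

Now choose a simplicial cone for each $h_j$ and each interior $x_i$, and use the coefficients in its generators as coordinates. The resulting piece is birational to $\Gr_K^{>0}$ times an orthant, with Jacobian of constant sign. So $\cM_d(N,r)\times\R_{>0}^{N-1}$ is a finite sum of tame chains, and Proposition~\ref{prop:tame}(1) applies.
\end{proof}

\subsection{Slopes of chords}

A \emph{convex path} is a sequence $p_1,\dots,p_l\in\R^2$ whose edge vectors $p_{i+1}-p_i$ point to the right and downwards and have strictly increasing slopes. Equivalently, the $p_i$ are the successive vertices of $\operatorname{conv}(p_1,\dots,p_l)+\R^2_{\ge0}$. This polyhedron has edge inequalities $G_0,\dots,G_l$, where $p_i$ is the common zero of $G_{i-1}$ and $G_i$. The function $G_0$ involves only the first coordinate, $G_l$ only the second, and all remaining linear coefficients are positive. Up to translation the convex paths form an orthant. Coordinates on it are the widths of the edges, the increments of the slopes, and the negative of the last slope.

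For $l=7$ consider the seven pairs of chords
\begin{equation}\label{eq:pairs}
(14,23),\quad(15,24),\quad(36,45),\quad(26,35),\quad(27,45),\quad(17,25),\quad(37,46).
\end{equation}
If the $k$th pair is $(ab,cc')$, put $\gamma_k=\det(p_b-p_a,\,p_{c'}-p_c)$. Let $\Gamma$ be the set of convex paths $p_1,\dots,p_7$, up to translation, with $\gamma_1,\dots,\gamma_7>0$.

\begin{proposition}\label{prop:slopes}
For $d\ge4$, the product of $\Gamma$ with an orthant is an iterated boundary of $\cM_d(28,d+26)$.
\end{proposition}

\begin{proof}
Number the fourteen chords in \eqref{eq:pairs}, with repetition, from left to right by $s=1,\dots,14$. Label the $28$ points as $q_{i,s}$, where $i$ is an endpoint of the $s$th chord. Every $i\in\{1,\dots,7\}$ occurs. Label the affine functions as
\[
G_0,\dots,G_7,\qquad H_0,\dots,H_{14},\qquad \ell_5,\dots,\ell_d,\qquad P_1,\dots,P_7,
\]
and write $\R^d=\R^2\times\R^2\times\R^{d-4}$.

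\emph{Step 1: a product of two convex paths.} We set some of the defining inequalities to zero. Among the linear coefficients, we keep only the first two of each $G_j$, only the third and fourth of each $H_j$, and only the $k$th of $\ell_k$. In addition we set to zero the second coefficient of $G_0$, the first of $G_7$, the fourth of $H_0$ and the third of $H_{14}$. For each point $q=q_{i,s}$ we impose the $d$ equations
\[
G_{i-1}(q)=G_i(q)=H_{s-1}(q)=H_s(q)=\ell_5(q)=\dots=\ell_d(q)=0 .
\]
Where the linear parts in each of these systems are independent, the points are determined by the functions, and all the imposed equations have independent differentials. This locus is irreducible. Let $W$ be its closure. After a translation, the points on it have the form
\[
q_{i,s}=(p_i,z_s,0).
\]
The remaining inequalities say that $p_1,\dots,p_7$ and $z_1,\dots,z_{14}$ are convex paths with edge inequalities $G_j$ and $H_j$, that $\ell_k$ is a positive multiple of the $k$th coordinate, and that each $P_k$ has positive coefficients and is positive at all points. By Lemma~\ref{lem:transversal} this region is an iterated boundary. It is a connected manifold on which the differentials are everywhere independent, so its orientation is continuous. The path $z$, the scalings of the $G_j,H_j,\ell_k$, and the last $d-4$ coefficients of the $P_k$ range over orthants. We may therefore regard each $P_k$ as a function on $\R^4$.

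\emph{Step 2: comparing two slopes.} Fix $k$, let $(ab,cc')$ be the $k$th pair, and write $P=P_k$. The function $H=H_{2k-1}$ vanishes exactly at the four points
\[
q_a=(p_a,z_{2k-1}),\quad q_b=(p_b,z_{2k-1}),\quad q_c=(p_c,z_{2k}),\quad q_{c'}=(p_{c'},z_{2k}).
\]
Let $\varepsilon$ and $\lambda$ be the first and third linear coefficients of $P$. The vectors $p_b-p_a$ and $z_{2k}-z_{2k-1}$ have nonzero second coordinates. So for all convex paths,
\[
P(q_a),\quad P(q_b),\quad P(q_c),\quad\varepsilon,\quad\lambda
\]
are linear coordinates on the space of affine functions $P$. We take the boundary along the first four of them, in this order.

Where the first three vanish, the linear part of $P$ on the first factor is $\varepsilon\nu$, where $\nu=(1,\nu_2)$ annihilates $p_b-p_a$. This chord has negative slope, so $\nu_2>0$. Moreover $P(q_{c'})=\varepsilon\,\nu(p_{c'}-p_c)$ is a positive multiple of $\varepsilon\gamma_k$. At $\varepsilon=0$ and $\lambda>0$ the function $P$ is a positive multiple of $H$, so its last two coefficients and its values at all other points are positive. Hence near such a point the inequalities on $P$ reduce to $\varepsilon>0$ and $\gamma_k>0$. The boundary along $\varepsilon=0$ is $\{\gamma_k>0,\ \lambda>0\}$.

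Doing this for $k=1,\dots,7$ gives $\Gamma$ times an orthant. Our coordinates are valid on the whole connected region of Step~1, so the orientation is the standard one up to a global sign.
\end{proof}

\subsection{An elliptic curve}

\begin{proposition}\label{prop:elliptic}
The chain $\Gamma$ is not tame.
\end{proposition}

\begin{proof}
A unique affine map, of positive determinant, sends a convex path $p$ to a sequence $r$ with
\[
r_2=(0,0),\quad r_3=(1,0),\quad r_4=(1+x,\,y),\quad r_5=(1+x,\,1+y).
\]
Put $e_i=r_{i+1}-r_i$. Then $\det(e_i,e_j)>0$ for $i<j$, and in particular $x,y>0$. Conversely, these inequalities make $e_2,\dots,e_5$ positive combinations of $e_1$ and $e_6$. So to recover a convex path from $r$, we may choose as $p_2-p_1$ and $p_7-p_6$ any two vectors that point to the right and downwards and have positive determinant. Hence $\Gamma$ is birational to $\Gamma_0\times\R^4_{>0}$, where
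\[
\Gamma_0=\{\det(e_i,e_j)>0\text{ for } i<j,\ \ \gamma_1>0,\dots,\gamma_7>0\}\subseteq\R^8,
\]
with coordinates $x,y,r_1,r_6,r_7$. This change of coordinates is a diffeomorphism on the connected set of all convex paths, so it respects orientations up to a global sign.

For $x,y>0$, the equations $\gamma_1=\dots=\gamma_6=0$ place each of $r_1,r_6,r_7$ on two nonparallel lines. They give
\[
r_1=\Bigl(\frac{(1+x)(y-1)}{y},\ y\Bigr),\qquad r_6=\Bigl(1,\ \frac{1+y}{x}\Bigr),\qquad r_7=\Bigl(0,\ \frac1y\Bigr).
\]
After substitution,
\[
\gamma_7=\det(r_7-r_3,\,r_6-r_4)=\frac{x^2+xy^2-y-y^2}{xy}.
\]
So the seven equations define the curve
\[
\mathcal E\colon\quad(2x+y^2)^2=y\,(y^3+4y+4).
\]
The quartic on the right has distinct roots. Hence $\mathcal E$ has genus one, and $\eta=dy/(2x+y^2)$ is holomorphic on its smooth projective model. For each $y>0$ there is exactly one solution $x>0$. These solutions form a connected arc $A$. On $A$ we have $2x+y^2>0$, so the differentials of $\gamma_1,\dots,\gamma_7$ are independent there.

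We check that $A$ contains convex configurations. On $\mathcal E$ the edge vectors are
\begin{gather*}
e_1=\Bigl(\frac{(1+x)(1-y)}{y},\,-y\Bigr),\qquad e_2=(1,0),\qquad e_3=(x,y),\qquad e_4=(0,1),\\
e_5=\Bigl(-x,\ \frac{(1+y)(1-x)}{x}\Bigr),\qquad e_6=\Bigl(-1,\ \frac1y-\frac{1+y}{x}\Bigr).
\end{gather*}
The determinants of consecutive ones are $y,y,x,x,y$. As $y\to0$ on $A$ we have $x\sim\sqrt y$. The directions of $e_1,e_2,e_3$ then tend to $(1,0)$, and those of $e_4,e_5,e_6$ tend to $(0,1)$. So for small $y$ we have $\det(e_i,e_j)>0$ for all $i<j$.

By Lemma~\ref{lem:transversal}, a nonempty open subset $A'\subseteq A$ is an iterated boundary of $\Gamma_0$. It is oriented by a residue form that has no zeros or poles on $A$. Since $\eta$ has no zeros on $A$ either, $\int_{A'}\eta\ne0$. By Proposition~\ref{prop:tame}(3), $A'$ is not tame. So neither are $\Gamma_0$ and $\Gamma$.
\end{proof}

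\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Propositions~\ref{prop:slopes}, \ref{prop:elliptic} and~\ref{prop:tame}(1), the chain $\cM_d(28,d+26)$ is not tame. By Lemma~\ref{lem:halfspaces}, there is a simplicial $d$-polytope $K$ with at most $d+28$ vertices for which $\Gr_K^{>0}$ is not tame. Then one of its connected components is not tame either. Now apply Proposition~\ref{prop:tame}(2).
\end{proof}

\section{Regions for ten and more points}\label{sec:ten}

Finally we apply the obstruction to oriented matroid strata. We use the K3 surface with which Kuhrs and Lisitsyn prove that $\cX_{3,10}$ has positive genus, and we show that its real locus is an iterated boundary with nonzero period.

Label ten points by $1,\dots,9,0$. The space $\cX_{3,10}$ is the open subset of $\mathbb A^{12}$ on which all maximal minors of
\[
\begin{pmatrix}
1&0&0&1&1&a&x_7&x_8&x_9&x_0\\
0&1&0&y_4&1&b&u&y_8&y_9&y_0\\
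0&0&1&z_4&1&1&1&1&1&1
\end{pmatrix}
\]
are nonzero. Let $\mathcal L$ be the list of triples $237,124,456,138,678,179,259,350,480,690$. By a theorem of Sink, the configurations in which exactly these triples are collinear form a dense open subset of a K3 surface \cite[Thm.~1.2]{Sink}. Let $W$ be its closure in $\mathbb A^{12}$. As computed in \cite[\S5.1]{KL}, the first nine equations can be solved successively for $x_7,z_4,y_4,y_8,x_8,y_9,x_9,y_0,x_0$, and then
\begin{equation}\label{eq:K3}
p_{690}=-\frac{\Phi}{(u-b)(b-a)},\qquad \Phi=u^2a^2-ua^2-b^3+ub^2+ab^2-uab+ua-u^2a .
\end{equation}
The residue in the next proof is stated in \cite[\S5.1]{KL}, where it is checked by computer. We include the short calculation.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\sigma=\{p_I>0\text{ for } I\in\mathcal L\}\subset\R^{12}$, oriented by the standard volume form $\nu$. In the nine elimination steps, the derivatives of the equations with respect to the eliminated variables are, up to sign,
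\[
1,\quad1,\quad a-1,\quad1,\quad b-u,\quad1,\quad1,\quad1,\quad y_4-1=\frac{b-a}{a-1}.
\]
Their product cancels the denominator in \eqref{eq:K3}.

A holomorphic $2$-form on a resolution of a surface in $\PP^3$ gives a section of the dualizing sheaf of that surface. There is no such section in degree at most three. So the quartic $\Phi$ is irreducible, and the holomorphic form of the K3 surface is a multiple of the generator
\[
\eta=\Res\frac{da\wedge db\wedge du}{\Phi}=\pm\Res_W\frac{\nu}{\prod_{I\in\mathcal L}p_I}.
\]
By Lemma~\ref{lem:transversal}, the set $W(\R)$, oriented by $\pm\eta$, is an iterated boundary of $\sigma$. It has dimension two because $\Phi$ is a cubic in $b$. The integral of $\eta$ over it is therefore nonzero, and $\sigma$ is not tame by Proposition~\ref{prop:tame}.

For $n\ge10$ append $n-10$ columns $(x_j,y_j,1)$. Their entries $x_j,y_j$ are Pl\"ucker coordinates up to sign. So the chain $\sigma\times\R_{>0}^{2(n-10)}$ is a finite sum of regions of $\cX_{3,n}(\R)$. It is not tame, so one of these regions is not tame. The claim follows from Proposition~\ref{prop:tame}(2).
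\end{proof}

\begin{thebibliography}{ABCGPT16}

\bibitem[AP17]{AP} K.~Adiprasito and A.~Padrol, \emph{The universality theorem for neighborly polytopes}, Combinatorica \textbf{37} (2017). arXiv:1402.7207.

\bibitem[ABL17]{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, JHEP \textbf{11} (2017), 039. arXiv:1703.04541.

\bibitem[ABCGPT16]{ABCGPT} N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Goncharov, A.~Postnikov and J.~Trnka, \emph{Grassmannian geometry of scattering amplitudes}, Cambridge University Press, 2016.

\bibitem[ABCPT15]{ABCPT} N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Postnikov and J.~Trnka, \emph{On-shell structures of MHV amplitudes beyond the planar limit}, JHEP \textbf{06} (2015), 179.

\bibitem[ALS21]{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. \textbf{384} (2021). arXiv:2003.03904.

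\bibitem[BD25]{BD} F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\bibitem[CEZ23]{CEZ} F.~Cachazo, N.~Early and Y.~Zhang, \emph{Generalized color orderings: CEGM integrands and decoupling identities}, arXiv:2304.07351.

\bibitem[CGV96]{CGV} Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. \textbf{71} (1996), 144--167.

\bibitem[Deh16]{Dehn} M.~Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. \textbf{77} (1916), 466--473.

\bibitem[DB81]{DuBois} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[GMTW19]{GMTW} J.~Gouveia, A.~Macchia, R.~Thomas and A.~Wiebe, \emph{The slack realization space of a polytope}, SIAM J. Discrete Math. \textbf{33} (2019). arXiv:1708.04739.

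\bibitem[GMW20]{GMW} J.~Gouveia, A.~Macchia and A.~Wiebe, \emph{Combining realization space models of polytopes}, arXiv:2001.11999.

\bibitem[HM18]{HM} U.~Hoffmann and K.~Merckx, \emph{A universality theorem for allowable sequences with applications}, arXiv:1801.05992.

\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[KPS26a]{KPS1} J.~Koefler, D.~Pavlov and R.~Sinn, \emph{Positive genus pairs from amplituhedra}, arXiv:2601.11142.

\bibitem[KPS26b]{KPS2} J.~Koefler, D.~Pavlov and R.~Sinn, \emph{The $m=2$ amplituhedron is a positive geometry}, arXiv:2610.27903.

\bibitem[Kol07]{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies 166, Princeton University Press, 2007.

\bibitem[KL26]{KL} A.~Kuhrs and A.~Lisitsyn, \emph{Positive geometry of oriented matroid strata}, arXiv:2611.32956.

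\bibitem[LPST26]{LPST} A.~Lisitsyn, E.~Pratt, M.~Sherman-Bennett and J.~Trnka, \emph{A mathematical perspective on nonplanar on-shell forms}, arXiv:2610.10041.

\bibitem[Pos06]{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[PSW09]{PSW} A.~Postnikov, D.~Speyer and L.~Williams, \emph{Matching polytopes, toric geometry, and the totally non-negative Grassmannian}, J. Algebraic Combin. \textbf{30} (2009), 173--191.

\bibitem[RG96]{RG} J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Mathematics 1643, Springer, 1996.

\bibitem[Sin]{Sink} E.~Sink, \emph{Line configurations and K3 surfaces}; Theorem 1.2 as quoted in \cite[\S5.1]{KL}.

\bibitem[ST26]{ST} B.~Sturmfels and S.~Telen, \emph{Positive geometries from cubic surfaces}, arXiv:2605.11909.

\bibitem[WW83]{WW} N.~White and W.~Whiteley, \emph{The algebraic geometry of stresses in frameworks}, SIAM J. Algebraic Discrete Methods \textbf{4} (1983), 481--511.

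\bibitem[Zie95]{Ziegler} G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
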